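\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Differentially Private Linear-Time fPTAS\\
for the Minimum Enclosing Ball Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahpud and Sheffet showed that the Minimum Enclosing Ball (MEB) of $n$ points
in $\R^d$ has a differentially private $(1+\gamma)$-approximation that runs in
$\tilde O(n/\gamma^2)$ time and misses $\tilde O(\sqrt d/(\gamma\epsilon))$
points, or $\sqrt n$ times as many in the local model. We give a short,
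self-contained proof of this theorem. Our algorithm is a single loop in which
each iteration either shrinks the current ball or moves it, and the analysis
shows that both steps decrease the same potential. It uses no binary search, no
restarts and no preliminary constant-factor approximation. The argument also
gives better bounds: $\tilde O(n/\gamma)$ time and
$\tilde O((\sqrt{d/\gamma}+1/\gamma)/\epsilon)$ missed points, again with an
extra factor of $\sqrt n$ in the number of missed points in the local model.
\end{abstract}

\section{Introduction and Related Work}
\label{sec:intro}

The Minimum Enclosing Ball (MEB) of a set $P$ of $n$ points in $\R^d$ is the
ball $B(\theta_{opt},r_{opt})$ of least radius that covers $P$. Without privacy
constraints, one can approximate it by repeatedly pulling a center towards the
farthest input point~\cite{BC03,Pan04}.

Differential privacy (DP)~\cite{DMNS06} does not allow a single point so much
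influence, so a private algorithm is permitted to leave a few points uncovered.
Nissim, Stemmer and Vadhan~\cite{NSV16} approximated the radius within
$O(\sqrt{\log n})$, Nissim and Stemmer~\cite{NS18} within a constant, and Ghazi,
Kumar and Manurangsi~\cite{GKM20} within $1+\gamma$, in time polynomial for each
fixed $\gamma$. These works treat the more general $1$-cluster problem.

The first private fully polynomial-time approximation scheme (fPTAS) for the MEB
is due to Mahpud and Sheffet. Their main theorem
\cite[Corollaries 4.2 and 4.4]{MS22} is as follows. Let $\gamma,\beta\in(0,1)$
and $\rho>0$, and suppose one is given $r_0$ and $\theta_0$ with
\begin{equation}\label{eq:warm}
r_{opt}\le r_0\le 4r_{opt},\qquad \|\theta_0-\theta_{opt}\|\le 10r_{opt}.
\end{equation}
Then a $\rho$-zCDP algorithm running in time
$O(n\gamma^{-2}\log^2(1/\gamma)\log(1/\beta))$ finds, with probability at least
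$1-\beta$, a ball of radius at most $(1+3\gamma)r_{opt}$ that covers all but
\begin{equation}\label{eq:MS}
O\left(\frac{\big(\sqrt d+\sqrt{\log(\log(1/\beta)/\gamma)}\big)
\sqrt{\log(1/\gamma)\log(1/\beta)}}{\gamma\sqrt\rho}\right)
\end{equation}
points of $P$. Their local-model version \cite[Corollary 5.3]{MS22} takes
$O(\gamma^{-2}\log^2(1/\gamma)\log(1/\beta))$ rounds and multiplies
\eqref{eq:MS} by $\sqrt n$. We know of no earlier proof of these results other
than theirs.

\paragraph{Our Contribution and Organization.}
We prove both results with one short argument. We maintain a ball $B(\theta,r)$
and ask, with noise, how many points lie outside it and in which direction. If
there are few, we save the ball and shrink $r$. If there are many, we move
$\theta$ a distance $\gamma r/10$ in that direction. As long as
$r\ge(1+\gamma)r_{opt}$, either step multiplies the potential
\[
\Phi=\|\theta-\theta_{opt}\|^2+r^2-r_{opt}^2
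\]
by at most $1-\gamma/100$. In that range $\Phi\ge\gamma r_{opt}^2$, so the
radius must drop below $(1+\gamma)r_{opt}$ within $\tilde O(1/\gamma)$ steps.

Section~\ref{sec:preliminaries} lists the standard facts we use, and
Section~\ref{sec:core} contains the potential argument, which is deterministic.
Sections~\ref{sec:DP} and~\ref{sec:LDP} apply it with Gaussian noise in the
curator and local models. Section~\ref{sec:discussion} discusses what remains
open.

\paragraph{Comparison with the Original Proof.}
The algorithm of~\cite{MS22} binary-searches over the radius. For each guess it
steps towards the noisy mean of the uncovered points. The analysis bounds the
first two moments of this step, which is a ratio of Gaussians conditioned on a
good event (their Lemma~4.3), and derives convergence in expectation
(Claim~3.4). Markov's inequality then gives a constant success probability,
which is boosted by restarting and testing (Corollary~3.5, Algorithm~4). A
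separate algorithm supplies the starting point.

We need none of these steps, mainly because of the term $r^2-r_{opt}^2$ in
$\Phi$. Our inequality~\eqref{eq:cos} is their Claim~3.3 with this term kept
rather than dropped. Without it, a step-by-step analysis needs relative error
$O(\gamma)$ over $\tilde O(\gamma^{-2})$ iterations \cite[Appendix B]{MS22},
which would cost $\tilde O(\sqrt d/(\gamma^2\sqrt\rho))$ points. With it,
relative error $O(\sqrt\gamma)$ over $\tilde O(1/\gamma)$ iterations suffices,
so we can afford to make every step succeed by a union bound. The same term
records the progress made by shrinking, which removes the outer search.

Several ingredients are borrowed. From~\cite{MS22} we take the idea of moving
towards the uncovered points unless their noisy count is small, and, from their
Appendix~A, that of shrinking a ball which passes such a test. Steps along a
noisy sum of violated constraints are familiar from private
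Perceptrons~\cite{BDMN05,GKMN21}. Our move is a normalized subgradient
step~\cite{Shor85} for the hinge loss discussed in~\cite{GKM20,MS22}. Sums of
unit vectors and a shrinking radius also appear in work on the private geometric
median~\cite{HSU24}. Finally, Panigrahy~\cite{Pan04} gave a non-private MEB
algorithm with $O(1/\gamma)$ iterations that avoids binary search by adjusting
the radius between moves. It raises the radius from below and relies on the
exact farthest point.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Notation.}
Norms are Euclidean, $B(\theta,r)$ is the closed ball of radius $r$ around
$\theta$, and $P$ is a multiset. In asymptotic bounds $\log z$ means
$\max\{1,\ln z\}$, and $\tilde O$ hides logarithmic factors. As in~\cite{MS22},
running times count operations on $d$-dimensional vectors; multiply by $d$ to
count scalar operations.

\paragraph{The Gaussian Distribution.}
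We use two standard tail bounds (see~\cite{BLM13}). If
$X\sim\calN(0,\sigma^2I_k)$, $v\in\R^k$ is fixed and $L>0$, then
\begin{equation}\label{eq:tails}
\Pr\big[\|X\|>\sigma(\sqrt k+L)\big]\le e^{-L^2/2},\qquad
\Pr\big[\ip Xv<-\sigma L\|v\|\big]\le e^{-L^2/2}.
\end{equation}

\paragraph{Differential Privacy.}
Two datasets of size $n$ are \emph{neighbors} if one arises from the other by
replacing a point. The size $n$ and all inputs other than $P$ are public. An
algorithm is \emph{$\rho$-zCDP} if, for every $\alpha>1$, its output
distributions on any two neighbors have order-$\alpha$ R\'enyi divergence at
most $\alpha\rho$. We use the following facts from~\cite{BS16}.
\begin{itemize}
\item If $\|f(P)-f(P')\|\le G$ for all neighbors $P,P'$, then releasing
$f(P)+\calN(0,\sigma^2I)$ is $\frac{G^2}{2\sigma^2}$-zCDP.
\item The zCDP parameters add under adaptive composition, and post-processing
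does not increase them.
\item $\rho$-zCDP implies $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP for every
$\delta\in(0,1)$.
\end{itemize}
The bounds in the abstract correspond to
$\rho=\Theta(\epsilon^2/\log(1/\delta))$. In the \emph{local model} each point
is held by a separate user, and each user's whole sequence of messages must be
$\rho$-zCDP with respect to that user's point.

\section{A Noise-Tolerant fPTAS for the MEB Problem}
\label{sec:core}

In place of~\eqref{eq:warm}, we assume only that we are given $\theta_0$, $R$
and $r_{\min}$ with
\begin{equation}\label{eq:start}
P\subset B(\theta_0,R),\qquad 0<r_{\min}\le r_{opt}\le R .
\end{equation}
We take $\gamma\in(0,\frac12]$ and set the number of iterations to
\[
T=\left\lceil\frac{100}{\gamma}\ln\frac{5R^2}{\gamma\,r_{\min}^2}\right\rceil .
\]
Algorithm~\ref{alg:main} leaves the source of its noise
$\Delta=(\Delta_{count},\Delta_{sum})\in\R\times\R^d$ unspecified for now.

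\begin{algorithm}[ht]
\caption{Shrink or Move}\label{alg:main}
\textbf{Input:} $n$ points $P\subset\R^d$, parameters
$\gamma,\theta_0,R,r_{\min}$, and a noise tolerance $\lambda\ge0$.
\begin{algorithmic}[1]
\If{$n\le26\lambda$} \Return $B(\theta_0,0)$ \EndIf
\State $\theta\gets\theta_0$, \ $r\gets R$, \ $B^*\gets B(\theta,r)$
\For{$t=1,\dots,T$}
  \State $\displaystyle (m,g)\gets\sum_{x\in P\setminus B(\theta,r)}
         \Big(1,\ \frac{x-\theta}{\|x-\theta\|}\Big)$
  \State $(\tilde m,\tilde g)\gets(m,g)+\Delta$
  \If{$\tilde m\le25\lambda$}
     \State $B^*\gets B(\theta,r)$, and then $r\gets r/(1+\gamma)$
            \Comment{shrink}
  \Else
     \State $\theta\gets\theta+\frac{\gamma r}{10}\,w$, where
            $w=\tilde g/\|\tilde g\|$ (or $w=0$ if $\tilde g=0$)
            \Comment{move}
  \EndIf
\EndFor
\State \Return $B^*$
\end{algorithmic}
\end{algorithm}

Write $v=\theta_{opt}-\theta$ for the current center $\theta$. Call an iteration
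\emph{good} if its noise satisfies
\begin{equation}\label{eq:good}
\|\Delta\|\le\lambda\qquad\text{and}\qquad
\ip{\Delta_{sum}}{v}\ge-\lambda\sqrt\gamma\,\|v\|,
\end{equation}
where $v$ is taken at the start of the iteration.

\begin{theorem}\label{thm:core}
Assume~\eqref{eq:start}. If all iterations are good, then
Algorithm~\ref{alg:main} returns a ball of radius at most $(1+3\gamma)r_{opt}$
that leaves at most $26\lambda$ points of $P$ uncovered.
\end{theorem}

The proof tracks $\Phi=\|v\|^2+r^2-r_{opt}^2$. Since
$(1-\gamma)(1+\gamma)^2=1+\gamma(1-\gamma-\gamma^2)\ge1$, we have
$(1+\gamma)^{-2}\le1-\gamma$. Therefore
\begin{equation}\label{eq:floor}
r\ge(1+\gamma)r_{opt}\quad\Longrightarrow\quad
\Phi\ \ge\ \|v\|^2+\gamma r^2\ \ge\ 2\sqrt\gamma\,r\|v\| .
\end{equation}
The theorem rests on one lemma, in which primes denote values at the end of an
iteration.

\begin{lemma}\label{lem:step}
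If a good iteration starts with $r\ge(1+\gamma)r_{opt}$ and $\|v\|\le3r$, then
$\|v'\|\le3r'$ and $\Phi'\le(1-\frac{\gamma}{100})\Phi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The case $n\le26\lambda$ is trivial. Otherwise, $B^*$ initially covers $P$, and
it is only replaced by balls that miss $m\le\tilde m+\lambda\le26\lambda$
points. Its radius is always at most $(1+\gamma)r$. As
$(1+\gamma)^2\le1+3\gamma$, it suffices to show that $r<(1+\gamma)r_{opt}$ at
the end.

Suppose not. Since $r$ never increases, $r\ge(1+\gamma)r_{opt}$ throughout. The
initial ball intersects the MEB, so initially $\|v\|\le R+r_{opt}\le2R$ and
$\Phi\le5R^2$. By induction, Lemma~\ref{lem:step} applies to all $T$ iterations.
At the end we thus have
$\Phi<5R^2e^{-\gamma T/100}\le\gamma r_{\min}^2\le\gamma r^2$, which
contradicts~\eqref{eq:floor}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
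\emph{Shrink.} Here $m\le26\lambda<n$, so $B(\theta,r)$ shares a point of $P$
with the MEB. Hence $\|v'\|=\|v\|\le r+r_{opt}\le2r\le3r'$. Also
$\Phi\le\|v\|^2+r^2\le10r^2$, and so
\[
\Phi-\Phi'=r^2-\frac{r^2}{(1+\gamma)^2}\ge\gamma r^2\ge\frac{\gamma}{10}\Phi .
\]

\emph{Move.} Here $m>24\lambda$. For each $x\in P\setminus B(\theta,r)$, the law
of cosines gives
\begin{equation}\label{eq:cos}
2\ip{x-\theta}{v}=\|v\|^2+\|x-\theta\|^2-\|x-\theta_{opt}\|^2\ \ge\ \Phi>0 .
\end{equation}
Moreover $\|x-\theta\|\le r_{opt}+\|v\|\le4r$, so each of the $m$ unit vectors
summed in $g$ has inner product at least $\Phi/(8r)$ with $v$. By
\eqref{eq:good} and~\eqref{eq:floor},
\[
\ip{\tilde g}{v}\ \ge\ \frac{m\Phi}{8r}-\lambda\sqrt\gamma\,\|v\|
\ \ge\ (m-4\lambda)\frac{\Phi}{8r}>0
\qquad\text{and}\qquad \|\tilde g\|\le m+\lambda .
\]
Since $m>24\lambda$, we have $\frac{m-4\lambda}{m+\lambda}\ge\frac45$, and hence
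$\ip wv\ge\Phi/(10r)$. Now $v'=v-\frac{\gamma r}{10}w$ and $r'=r$, while
$\gamma r^2\le\Phi$ by~\eqref{eq:floor}. Therefore
\[
\Phi-\Phi'=\|v\|^2-\|v'\|^2=\frac{\gamma r}{5}\ip wv-\frac{\gamma^2r^2}{100}
\ \ge\ \frac{\gamma}{50}\Phi-\frac{\gamma}{100}\Phi=\frac{\gamma}{100}\Phi .
\]
In particular $\|v'\|\le\|v\|\le3r'$.
\end{proof}

\section{A Differentially Private fPTAS for the MEB Problem}
\label{sec:DP}

Fix $\beta\in(0,1)$ and $\rho>0$. By \emph{Algorithm~\ref{alg:main} at noise
level $\sigma$} we mean that every iteration draws a fresh
$\Delta\sim\calN(0,\sigma^2I_{d+1})$, and that
\[
\lambda=\sigma\Big(\sqrt{d+1}+\frac{L}{\sqrt\gamma}\Big),
\qquad\text{where } L=\sqrt{2\ln(2T/\beta)} .
\]

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} at noise level $\sigma=\sqrt{2T/\rho}$ is $\rho$-zCDP.
This holds for all datasets, whether or not they satisfy~\eqref{eq:start}.
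\end{lemma}
\begin{proof}
Given $\theta$ and $r$, a point contributes to $(m,g)$ either $0$ or $(1,u)$
with $\|u\|=1$. Any two such vectors are within distance $2$, so each release of
$(\tilde m,\tilde g)$ is zCDP with parameter $4/(2\sigma^2)=\rho/T$. The
algorithm depends on $P$ only through these $T$ releases.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma}\label{lem:noise}
At any noise level $\sigma>0$, all iterations are good with probability at least
$1-\beta$.
\end{lemma}
\begin{proof}
Condition on the previous iterations, which fixes $v$. We have
$\lambda\ge\sigma(\sqrt{d+1}+L)$ and $\lambda\sqrt\gamma\ge\sigma L$. So
by~\eqref{eq:tails}, each of the two conditions in~\eqref{eq:good} fails with
probability at most $e^{-L^2/2}=\beta/(2T)$. Take a union bound.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} at noise level $\sqrt{2T/\rho}$ is $\rho$-zCDP and runs
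in time $O(nT)$. Under~\eqref{eq:start}, with probability at least $1-\beta$ it
returns a ball of radius at most $(1+3\gamma)r_{opt}$ that leaves at most
\[
K=26\sqrt{\frac{2T}{\rho}}
\left(\sqrt{d+1}+\sqrt{\frac{2\ln(2T/\beta)}{\gamma}}\right)
\]
points of $P$ uncovered.
\end{theorem}
\begin{proof}
An iteration is one pass over $P$. The rest is Lemma~\ref{lem:privacy},
Lemma~\ref{lem:noise} and Theorem~\ref{thm:core}.
\end{proof}

The main theorem of~\cite{MS22} follows by substituting parameters.

\begin{corollary}\label{cor:MS}
Let $\gamma,\beta\in(0,1)$ and $\rho>0$. Given $r_0,\theta_0$
satisfying~\eqref{eq:warm}, a $\rho$-zCDP algorithm running in time
$O(n\gamma^{-1}\log(1/\gamma))$ finds, with probability at least $1-\beta$, a
ball of radius at most $(1+3\gamma)r_{opt}$ that covers all but
\begin{equation}\label{eq:ours}
O\left(\frac{\big(\sqrt{\gamma d}+\sqrt{\log(1/(\gamma\beta))}\big)
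\sqrt{\log(1/\gamma)}}{\gamma\sqrt\rho}\right)
\end{equation}
points of $P$. This number is within the bound~\eqref{eq:MS}.
\end{corollary}
\begin{proof}
If $r_0=0$, then $B(\theta_0,0)$ is the MEB and we return it. Otherwise
\eqref{eq:start} holds with $R=11r_0$ and $r_{\min}=r_0/4$. Apply
Theorem~\ref{thm:main} with $\min\{\gamma,\frac12\}$ in place of $\gamma$. As
$R/r_{\min}=44$, we get $T=O(\gamma^{-1}\log(1/\gamma))$, which yields the
running time and~\eqref{eq:ours}. To compare with~\eqref{eq:MS}, note that
$\gamma d\le d$ and
\[
\log\frac1{\gamma\beta}\ \le\ 2\log\frac1\gamma\,\log\frac1\beta
\ \le\ 2\log\frac{\log(1/\beta)}{\gamma}\,\log\frac1\beta .\qedhere
\]
\end{proof}

\section{A Local-DP fPTAS for the MEB Problem}
\label{sec:LDP}

Since $(m,g)$ is a sum over the points, the users can add the noise themselves.

\begin{theorem}\label{thm:local}
Theorem~\ref{thm:main} holds in the local model, with $T$ rounds and with
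$\sqrt n\,K$ in place of $K$. Consequently Corollary~\ref{cor:MS} holds in the
local model, with $O(\gamma^{-1}\log(1/\gamma))$ rounds and with
\eqref{eq:ours} and~\eqref{eq:MS} multiplied by $\sqrt n$.
\end{theorem}
\begin{proof}
In each round the server announces $\theta$ and $r$. Every user replies with her
contribution to $(m,g)$, which is $0$ if her point is covered, plus fresh noise
from $\calN(0,\frac{2T}{\rho}I_{d+1})$. As in Lemma~\ref{lem:privacy}, her $T$
replies together are $\rho$-zCDP. The server takes $(\tilde m,\tilde g)$ to be
the sum of the replies, and thereby runs Algorithm~\ref{alg:main} at noise level
$\sqrt{2nT/\rho}$. Lemma~\ref{lem:noise} and Theorem~\ref{thm:core} apply with
$26\lambda=\sqrt n\,K$. The second statement follows by the substitution made in
Corollary~\ref{cor:MS}.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:local} need only the crude
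bounds~\eqref{eq:start}, and $T$ is logarithmic in $R/r_{\min}$. The algorithm
can therefore start from a ball containing the entire data domain, with no
private preprocessing.

Mahpud and Sheffet asked whether the number of uncovered points can be
polylogarithmic in $1/\gamma$, or whether a polynomial dependence is necessary.
Corollary~\ref{cor:MS} lowers the coefficient of $\sqrt d$ from
$\tilde O(1/\gamma)$ to $\tilde O(1/\sqrt\gamma)$, but does not settle their
question. Our remaining $\tilde O(1/\gamma)$ term, which is independent of $d$,
comes from the second condition in~\eqref{eq:good}. It is the price of requiring
progress in every iteration, and we have not tried to remove it.

Inequality~\eqref{eq:cos} uses the fact that every input point lies in the
optimal ball. We do not know whether an equally simple argument exists for the
$1$-cluster problem, where that ball contains only part of the input.

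\end{document}
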